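\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\deff}{d_{\mathrm{eff}}}

\title[Sparse tensor concentration without discrepancy]
{Sharp concentration of sparse random tensors without discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of a theorem of Zhou and Zhu: an
order-$k$ tensor of side $n$ with independent Bernoulli$(p)$ entries and
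$np\ge c\log n$ lies within $C_{k,r,c}\sqrt{np}$ of its mean in spectral
norm, with probability at least $1-n^{-r}$. We let the threshold between
light and heavy tuples depend on the smallest coordinate that a tuple
uses. The heavy part then reduces to one pointwise inequality, and the
light part to one weighted union bound and a geometric sum. No
discrepancy estimate is needed. The constant is explicit and quadratic
in $k$. The argument also gives the upper bounds at every sparsity level
for weighted Bernoulli tensors and for the Friedman--Wigderson model.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A random hypergraph, or a multiway array observed at random positions,
can be encoded as a sparse random tensor. The distance from this tensor
to its mean in spectral norm governs the expansion of the
hypergraph~\cite{FW95,ZZ21} and the accuracy of completion
algorithms~\cite{JO14}.

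Let $T$ be an order-$k$ tensor of side $n$ with independent
Bernoulli$(p)$ entries, and put $P=\E T$ and $d=np$. A single fiber of
$T-P$ has expected squared length $d(1-p)$, so for $p\le1/2$ one cannot
hope for a bound of smaller order than $\sqrt d$. Zhou and
Zhu~\cite[Theorem~2.1]{ZZ26} showed that this order is attained as soon
as $d\ge c\log n$:
\[
 \Pp\{\|T-P\|>C_{k,r,c}\sqrt d\}\le n^{-r}.
\]
This paper proves their theorem, with the same hypotheses and the same
conclusion, in about two pages. The only probabilistic tool is Markov's
inequality for an exponential moment, and no result from the literature
is used.

\medskip
\noindent\textit{The proof mechanism.}
Given test vectors $x_1,\ldots,x_k$, the method of Kahn and
Szemer\'edi~\cite{FKS89} calls an index tuple light when its coefficient
$\prod_jx_{j,i_j}$ has magnitude at most $\sqrt d/n$. Nearly all the work
then goes into the heavy tuples. We call a tuple light when
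\[
 \prod_{j=1}^k|x_{j,i_j}|\le 2k\sqrt d\,\min_{j}x_{j,i_j}^2 .
\]
For flat vectors this is the usual rule up to the factor $2k$. For
concentrated vectors it makes many more tuples light, and those that
remain heavy are controlled by the fiber degrees alone.

To treat the larger light part, we sort tuples by one number, the size
of their smallest coordinate. Suppose it is of order $h/\sqrt n$. The
sum over such tuples does not change when all smaller coordinates are
erased, and describing a surviving coordinate costs about $\log h$ in a
union bound. In units of the light threshold, the variance of the sum is
only of order $n/h^4$. We can therefore take an exponential moment with
parameter $\log(eh)$, which cancels that cost. In the end, each
surviving coordinate is charged a multiple of $\sqrt d\,h^2/n$. Over
dyadic $h$, the charges to $x_{j,i}$ add up to a multiple of
$\sqrt d\,x_{j,i}^2$, and the squares of the coordinates sum to at
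most $k$.

\subsection{Notation and definitions}

Tensors are real arrays indexed by tuples $\bi=(i_1,\ldots,i_k)\in[n]^k$,
where $[n]=\{1,\ldots,n\}$ and $n,k\ge2$. The entries of $A$ are
$a_{\bi}$, and likewise for other letters. We use
$\langle A,B\rangle=\sum_{\bi}a_{\bi}b_{\bi}$,
$\|A\|_F^2=\langle A,A\rangle$, and $\|A\|_\infty=\max_{\bi}|a_{\bi}|$,
and $A\odot B$ is the entrywise product. For $x=(x_1,\ldots,x_k)$ with
$x_j\in\R^n$, put
\[
 A(x)=\sum_{\bi}a_{\bi}\prod_{j=1}^kx_{j,i_j},
 \qquad
 \|A\|=\max_{\|x_1\|_2=\cdots=\|x_k\|_2=1}A(x).
\]
This is the spectral, or injective, norm. No absolute value is needed,
since $x_1$ can be replaced by $-x_1$.

A \emph{fiber} is a set of $n$ tuples that agree outside one position.
There are $kn^{k-1}$ of them, and we write
\[
 \Delta(A)=\max_{F\text{ a fiber}}\ \sum_{\bi\in F}|a_{\bi}|.
\]
Logarithms are natural.

\subsection{Related work}\label{sec:related}

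\smallskip\noindent\emph{Proofs through discrepancy.}
For matrices, the $\sqrt d$ bound can be obtained from the
Kahn--Szemer\'edi method~\cite{FKS89,FO05,LR15} or from trace
moments~\cite{S00,BvH16}. The tensor versions of the former
in~\cite{FW95,ZZ21} lose powers of $\log n$. Zhou and Zhu~\cite{ZZ26}
removed the loss. After treating the light tuples by Bernstein's
inequality, they prove a discrepancy bound for all families of boxes
arising from all labeled partial partitions of the coordinates. They
then decompose all $k$ vectors dyadically and divide the boxes into
three classes. The last class is summed by an integral over thresholded
families and an entropy inequality
\cite[Lemmas~3.4--3.6 and Proposition~3.7]{ZZ26}.

\smallskip\noindent\emph{General norm comparisons.}
Lucca and Pesenti~\cite{LP26} handled the range
$p\le n^{-1-\varepsilon}$ by decomposing a selector process. Two later
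results, more general than~\cite{ZZ26}, each imply
Theorem~\ref{thm:main} when combined with concentration for convex
Lipschitz functions. Dai and Wang~\cite{DW26} determined the order of
the expected norm for Gaussian tensors with any variance profile, using
generic chaining and a localization argument. Lin and Lu~\cite{LL26}
extended Seginer's theorem to tensors with i.i.d.\ entries, with optimal
dependence on $k$. They split at a fixed threshold, derive identities at
a maximizer of the heavy part, extract a core by repeatedly deleting
coordinates, and round the core to a finite family. We do not recover
these more general theorems.

\smallskip\noindent\emph{Sources of the present argument.}
The closest works are~\cite{ZZ26} and~\cite{LL26}. Our heavy-tuple bound
is a pointwise form of the estimate for the class $\mathcal C_1$
in~\cite[Proposition~3.7]{ZZ26}. The principle that a coordinate should
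be paid for only once at each threshold also comes from that paper.
Within their heavy part, Lin and Lu~\cite[Section~3]{LL26} discard
entries by essentially the same test as ours, using the weights
$\sum_jx_{j,i_j}^{-2}$. They too combine Bennett's
inequality~\cite{B62} with a count of vectors by support size. The
lattice net is that of~\cite{FKS89,FO05}, and counting the sparse
vectors formed by large coordinates is familiar from~\cite{L05,NDT15}.

Our contribution is to make the variable threshold the only split, and
to bound everything below it as a centered sum by the single estimate in
Lemma~\ref{lem:level}. That estimate does the work of both the classical
light-tuple bound and the discrepancy analysis. It requires no edge
counts in boxes and no selection of a core.

\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:main}.
Section~\ref{sec:proof} contains the whole proof of the main theorem.
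Section~\ref{sec:all} treats lower degrees, weights, and the fixed-edge
model.

\section{Main results}\label{sec:main}

\subsection{Concentration at logarithmic degree}

The following is \cite[Theorem~2.1]{ZZ26}, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $k,n\ge2$ be integers, let $c,r>0$, and let $p\in(0,1]$ satisfy
$d=np\ge c\log n$. If $T=(t_{\bi})_{\bi\in[n]^k}$ has independent
$\operatorname{Bernoulli}(p)$ entries and $P=\E T$, then
\[
 \Pp\{\|T-P\|>C_{k,r,c}\sqrt d\}\le n^{-r},
 \qquad C_{k,r,c}=(k+r)\Bigl(177k+\frac2c\Bigr).
\]
\end{theorem}

We have not optimized the constant. The one produced by the proof
in~\cite{ZZ26} is exponential in $k$.

Independence enters only through a bound on exponential moments, so we
state the central estimate under that hypothesis.

\begin{proposition}\label{prop:general}
Let $D>0$, and let $W$ be a random tensor on $[n]^k$ such that
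\begin{equation}\label{eq:mgf}
 \log\E e^{\theta\langle W,A\rangle}\le\frac Dn\,e^\theta\|A\|_F^2
\end{equation}
for all $\theta\ge0$ and all deterministic $A$ with $\|A\|_\infty\le1$.
Then, for every $r>0$, with probability at least $1-\frac12n^{-r}$,
\begin{equation}\label{eq:general}
 \|W\|\le176\,k(k+r)\sqrt D+\frac{\Delta(W)}{\sqrt D}.
\end{equation}
\end{proposition}

\subsection{Upper bounds at every sparsity level}

For $d>0$, the effective degree of~\cite{ZZ26} is
\[
 \deff=\max\Bigl\{1,\ d+\frac{\log n}{\log(e+(\log n)/d)}\Bigr\}.
\]

\begin{corollary}[Weighted and fixed-edge models]\label{cor:all}
Define $W$ and $d$ in one of the following ways.
\begin{enumerate}
\item[(a)] $W=B\odot(T-\E T)$ and $d=np$. Here $B$ is deterministic with
$\|B\|_\infty\le1$, the entries of $T$ are independent
$\operatorname{Bernoulli}(p_{\bi})$ variables, and $p_{\bi}\le p$ for
some $p\in(0,1]$.
\item[(b)] $W=T-\E T$ and $d=m/n^{k-1}$. Here $t_{\bi}$ is the number of
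occurrences of $\bi$ among $m\ge1$ independent uniform draws from
$[n]^k$, as in~\cite{FW95}.
\end{enumerate}
Then, for every $r>0$,
\[
 \Pp\bigl\{\|W\|>178\,k(k+r)\sqrt{\deff}\bigr\}\le n^{-r},
 \qquad
 \E\|W\|\le356\,k^2\sqrt{\deff}.
\]
\end{corollary}

Rectangular tensors are included in (a) by setting some $p_{\bi}$ to
zero. In that model the triangle inequality also gives
$\E\|W\|\le\sum_{\bi}\E|w_{\bi}|\le2\sum_{\bi}p_{\bi}$. We thus obtain
all the upper bounds in
\cite[Theorem~2.2, Corollary~2.3, and Theorem~2.4]{ZZ26}. The lower
bounds and the regularization theorem of that paper do not rely on its
discrepancy argument, and we do not revisit them.

\section{Proofs of Proposition~\ref{prop:general} and Theorem~\ref{thm:main}}
\label{sec:proof}

Let $W$ satisfy \eqref{eq:mgf}, fix $r>0$, and put
\[
 N=4k^2n,\qquad \sigma=2k\sqrt D,
 \qquad\text{so that}\qquad \frac Dn=\frac{\sigma^2}N.
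\]
We verify \eqref{eq:mgf} for Bernoulli tensors in
Section~\ref{sec:completion}.

\subsection{Discretization}

Let
\[
 \mathcal T=\{v\in N^{-1/2}\mathbb Z^n:\ \|v\|_2\le1\}.
\]
Take unit vectors attaining $\|W\|$ and round their coordinates toward
zero to multiples of $N^{-1/2}$, one vector at a time. Each vector lands
in $\mathcal T$ and moves by at most $\sqrt{n/N}=1/(2k)$. Each of the
$k$ steps therefore changes the form by at most $\|W\|/(2k)$, and
\begin{equation}\label{eq:net}
 \|W\|\le2\max_{x\in\mathcal T^k}W(x).
\end{equation}

For $x\in\mathcal T^k$, let $s(x)$ be the number of pairs $(j,i)$ with
$x_{j,i}\ne0$.

\begin{lemma}[Counting by support size]\label{lem:count}
For every $q>0$, we have $\sum_{x\in\mathcal T^k}q^{2s(x)}\le e^{2Nq}$.
\end{lemma}
\begin{proof}
Suppose $s(x)=s$. The positions and signs of the nonzero coordinates
form an $s$-element subset of a set of size $2kn\le N$. The
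corresponding numbers $\sqrt N|x_{j,i}|$, listed in lexicographic order
of $(j,i)$, are positive integers. By Cauchy--Schwarz, their sum is at
most $k\sqrt{nN}\le N$. They are determined by their partial sums, which
form an $s$-element subset of $[N]$. Hence at most $\binom Ns^2$ points
have $s(x)=s$, and
\[
 \sum_{x\in\mathcal T^k}q^{2s(x)}
 \le\biggl(\sum_{s=0}^N\binom Nsq^s\biggr)^2
 =(1+q)^{2N}\le e^{2Nq}.\qedhere
\]
\end{proof}

For $x\in\mathcal T^k$ and $\bi\in[n]^k$, write
\[
 \pi_{\bi}=\prod_{j=1}^kx_{j,i_j},\qquad
 \mu_{\bi}=\min_{1\le j\le k}|x_{j,i_j}|.
\]
Then $W(x)=\sum_{\bi}w_{\bi}\pi_{\bi}$ and $\sum_{\bi}\pi_{\bi}^2\le1$.
Call $\bi$ \emph{light} for $x$ if $|\pi_{\bi}|\le\sigma\mu_{\bi}^2$,
and \emph{heavy} otherwise.

\subsection{Light tuples}

From now on, $h$ ranges over the numbers $1,2,4,8,\ldots$ that are at
most $\sqrt N$. A tuple has \emph{level} $h$ if
$h\le\sqrt N\mu_{\bi}<2h$. If $\pi_{\bi}\ne0$, then
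$1\le\sqrt N\mu_{\bi}\le\sqrt N$, so $\bi$ has exactly one level. Define
\[
 S_h(x)=\sum_{\bi\text{ light, of level }h}w_{\bi}\pi_{\bi},
 \qquad \tau_h=\frac{4\sigma h^2}N.
\]
Every coefficient in this sum satisfies $|\pi_{\bi}|\le\tau_h$.

\begin{lemma}[The bound at each level]\label{lem:level}
With probability at least $1-\frac12n^{-r}$, for all $h$ and all
$x\in\mathcal T^k$,
\begin{equation}\label{eq:level}
 \frac{S_h(x)}{\tau_h}\le6s(x)+(r+1)\Bigl(\frac N{h^3}+3\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $h$, and put $\theta=\log(eh)\ge1$ and $u=N/h^3$. For fixed $x$, we
have $S_h(x)/\tau_h=\langle W,A\rangle$, where $A$ is deterministic,
$\|A\|_\infty\le1$, and $\|A\|_F^2\le\tau_h^{-2}$. By \eqref{eq:mgf},
\[
 \log\E e^{\theta S_h(x)/\tau_h}
 \le\frac{\sigma^2}N\cdot eh\cdot\frac{N^2}{16\sigma^2h^4}
 =\frac e{16}\,u.
\]
Apply Lemma~\ref{lem:count} with $q=e^{-3\theta}=(eh)^{-3}$. It shows
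that
\[
 Z=\sum_{x\in\mathcal T^k}
   \exp\Bigl\{\theta\Bigl(\frac{S_h(x)}{\tau_h}-6s(x)\Bigr)\Bigr\}
 \qquad\text{satisfies}\qquad
 \E Z\le\exp\Bigl\{\frac e{16}\,u+\frac2{e^3}\,u\Bigr\}\le e^u.
\]
If \eqref{eq:level} fails at level $h$ for some $x$, then
$Z>e^{\theta(r+1)(u+3)}\ge e^{(r+1)(u+3\theta)}$. By Markov's
inequality, this has probability at most
\[
 e^{-3\theta}e^{-r(u+3\theta)}\le(eh)^{-3}n^{-r},
\]
where we used $e^{u+3\theta}\ge uh^3=N\ge n$. Finally,
$\sum_h(eh)^{-3}<\frac12$.
\end{proof}

\begin{lemma}[Summing the levels]\label{lem:light}
On the event of Lemma~\ref{lem:level}, every $x\in\mathcal T^k$
satisfies
\[
 \sum_{\bi\textup{ light}}w_{\bi}\pi_{\bi}\le44(k+r)\sigma.
\]
\end{lemma}
\begin{proof}
Obtain $x^{(h)}\in\mathcal T^k$ from $x$ by setting to zero every
coordinate of magnitude less than $h/\sqrt N$. A tuple that uses such a
coordinate has level $h$ neither for $x$ nor for $x^{(h)}$. For every
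other tuple, $\pi_{\bi}$ and $\mu_{\bi}$ are unchanged. Hence
$S_h(x)=S_h(x^{(h)})$.

Since $\sum_{h\le y}h^2\le\frac43y^2$ for $y\ge0$, we have
\[
 \sum_hh^2s(x^{(h)})
 =\sum_{j,i}\ \sum_{h\le\sqrt N|x_{j,i}|}h^2
 \le\frac43N\sum_{j,i}x_{j,i}^2\le\frac43kN,
\]
and also $\sum_h(N/h+3h^2)\le2N+4N=6N$. Applying \eqref{eq:level} to
$x^{(h)}$ at each level gives
\begin{align*}
 \sum_{\bi\text{ light}}w_{\bi}\pi_{\bi}
 =\sum_hS_h(x^{(h)})
 &\le\frac{4\sigma}N\sum_h
   \Bigl(6h^2s(x^{(h)})+(r+1)\Bigl(\frac Nh+3h^2\Bigr)\Bigr)\\
 &\le4\sigma(8k+6r+6)\le44(k+r)\sigma,
\end{align*}
because $k\ge2$.
\end{proof}

\subsection{Heavy tuples}

\begin{lemma}[The fiber bound]\label{lem:heavy}
Every $x\in\mathcal T^k$ satisfies
$\sum_{\bi\textup{ heavy}}|w_{\bi}\pi_{\bi}|\le k\Delta(W)/\sigma$.
\end{lemma}
\begin{proof}
A heavy tuple has $\mu_{\bi}>0$ and
\[
 |\pi_{\bi}|\le\frac{\pi_{\bi}^2}{\sigma\mu_{\bi}^2}
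 \le\frac1\sigma\sum_{j=1}^k\prod_{\ell\ne j}x_{\ell,i_\ell}^2.
\]
The $j$th product does not involve $i_j$. Summing over $i_j$ first, we
get
\[
 \sum_{\bi\in[n]^k}|w_{\bi}|\prod_{\ell\ne j}x_{\ell,i_\ell}^2
 \le\Delta(W)\prod_{\ell\ne j}\|x_\ell\|_2^2\le\Delta(W).
\]
Adding these bounds over $j$ proves the lemma.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
On the event of Lemma~\ref{lem:level}, inequality \eqref{eq:net} and
Lemmas~\ref{lem:light} and~\ref{lem:heavy} give
$\|W\|\le88(k+r)\sigma+2k\Delta(W)/\sigma$. Since $\sigma=2k\sqrt D$,
this is \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=T-P$. For $|a|\le1$ and $\theta\ge0$,
\begin{equation}\label{eq:series}
 e^{\theta a}-1-\theta a
 =\sum_{\ell\ge2}\frac{(\theta a)^\ell}{\ell!}\le a^2e^\theta.
\end{equation}
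If $\|A\|_\infty\le1$, then independence, $\log(1+y)\le y$, and
\eqref{eq:series} give
\begin{equation}\label{eq:bernoulli}
 \log\E e^{\theta\langle W,A\rangle}
 =\sum_{\bi}\Bigl[\log\bigl(1+p(e^{\theta a_{\bi}}-1)\bigr)
                  -p\theta a_{\bi}\Bigr]
 \le p\,e^\theta\|A\|_F^2.
\end{equation}
Thus \eqref{eq:mgf} holds with $D=d$.

The sum $Y$ of the entries of $T$ on a given fiber satisfies
$\E e^Y=(1+p(e-1))^n\le e^{2d}$. Hence
$\Pp\{Y>2d+(2k+r)\log n\}\le n^{-2k-r}$. Take a union bound over the
fibers, noting that
\begin{equation}\label{eq:fibers}
 kn^{k-1}\cdot n^{-2k-r}\le k2^{-k-1}n^{-r}\le\tfrac12n^{-r}.
\end{equation}
Since $|w_{\bi}|\le t_{\bi}+p$, with probability at least
$1-\frac12n^{-r}$ we have
\[
 \Delta(W)\le3d+(2k+r)\log n\le\Bigl(3+\frac{2k+r}c\Bigr)d.
\]
Together with Proposition~\ref{prop:general}, this shows that, with
probability at least $1-n^{-r}$,
\[
 \|W\|\le\Bigl(176k(k+r)+3+\frac{2k+r}c\Bigr)\sqrt d
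 \le C_{k,r,c}\sqrt d.\qedhere
\]
\end{proof}

\section{Proof of Corollary~\ref{cor:all}}\label{sec:all}

We apply Proposition~\ref{prop:general} with $D=\deff\ge d$.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
\emph{Exponential moments.}
Let $\|A\|_\infty\le1$ and $\theta\ge0$. In model (a), repeat
\eqref{eq:bernoulli} with $p_{\bi}$ in place of $p$ and $b_{\bi}a_{\bi}$
in place of $a_{\bi}$. The resulting bound is
$e^\theta\sum_{\bi}p_{\bi}b_{\bi}^2a_{\bi}^2\le(d/n)e^\theta\|A\|_F^2$.
In model (b), let $\xi$ be the entry of $A$ at a uniform random tuple.
Then $\langle W,A\rangle$ is a sum of $m$ independent copies of
$\xi-\E\xi$. By $\log y\le y-1$ and \eqref{eq:series},
\[
 \log\E e^{\theta\langle W,A\rangle}
 \le m\,\E\bigl(e^{\theta\xi}-1-\theta\xi\bigr)
 \le me^\theta\,\E\xi^2=\frac dn\,e^\theta\|A\|_F^2.
\]
So \eqref{eq:mgf} holds in both models.

\emph{Fiber degrees.}
In both models, the sum $Y$ of the entries of $T$ on a given fiber is a
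sum of independent indicators, and $\E Y\le d$. Put
$\eta=\log(e+(\log n)/d)\ge1$. Then
\[
 \log\E e^{\eta Y}\le d(e^\eta-1)\le2d+\log n,
 \qquad \eta D\ge d+\log n.
\]
Markov's inequality gives $\Pp\{Y>(2k+r+1)D\}\le n^{-2k-r}$. By
\eqref{eq:fibers} and $|w_{\bi}|\le t_{\bi}+\E t_{\bi}$, with
probability at least $1-\frac12n^{-r}$,
\[
 \Delta(W)\le(2k+r+2)D\le2k(k+r)D.
\]
The tail bound now follows from Proposition~\ref{prop:general}.

\emph{Expectation.}
The tail bound holds for every $r>0$, so
\[
 \E\|W\|\le178k\sqrt D\Bigl(k+\int_0^\infty n^{-r}\,dr\Bigr)
 \le356k^2\sqrt D,
\]
because the integral equals $1/\log n<2\le k$.
\end{proof}

\end{document}
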